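# The $W(sl(N+n),sl(n))$ algebras and the complete spectrum of their contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellucci, Krivonos and Sorin found the levels at which the spin-2 and spin-3 currents of the coset $W(sl(N+3),sl(3))/(u(1)\oplus sl(N))$ close on $W_3$ modulo null fields. We solve the corresponding problem for all $W(sl(N+n),sl(n))$ and all spins. The surviving currents have spins $2,\dots,d-1$, where $d$ is an explicit arithmetic function of the level. This follows from a theorem giving the minimal generators of the simple quotient of $W_\infty$ at every point outside two degenerate curves. The theorem of Creutzig and Linshaw gives them at generic points of each truncation curve. The main step is a product formula, obtained from Jack polynomials, for the coefficient of the highest current in the first null field.

## 1. Introduction

Since their discovery by Zamolodchikov [1], $W$-algebras have been known to change their structure at special central charges. Null fields appear there, and setting them to zero can remove some of the generating currents.

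Bellucci, Krivonos and Sorin [2] studied this for the coset $W(sl(N+3),sl(3))/(u(1)\oplus sl(N))$. From the explicit OPEs they found five series of levels at which the spin-4 current is null, so that the coset contracts to $W_3$. Related truncations were conjectured in [3].

These cosets are now understood as quotients of the two-parameter algebra $W_\infty$ [4], constructed by Linshaw [5]. Proving conjectures of [6, 7], Creutzig and Linshaw [8] showed that the coset of $W(sl(N+n),sl(n))$ lies on an explicit curve in the parameter plane. They also showed that at *generic* level its currents have spins $2,\dots,(N+1)(N+n+1)-1$, and they classified its coincidences with principal $W$-algebras. The levels with trivial coset are studied in [9].

The generic result does not decide what happens at a given special level. A null field removes a current only if that current appears in it linearly with a nonzero coefficient. In [5, 8] this coefficient is inverted by an unspecified localization. It does vanish at some intersections of truncation curves, and these intersections are the levels of interest. To our knowledge its zeros have been found only in low rank, by direct computation, as in [10].

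In this Letter we compute the coefficient for every truncation curve. It never vanishes on the *lowest* curve through a given point, and this determines the whole spectrum of contractions.

The outline is as follows. Section 2 presents the algebras and the results that we take from the literature. Section 3 states the theorems and discusses the spectrum. Section 4 contains the proofs, and Section 5 some concluding remarks. Two free-field calculations are given in the Appendix.

## 2. Nonlinear $W(sl(N+n),sl(n))$ algebras and their cosets

The algebra $W(sl(N+n),sl(n))$ is the Drinfeld–Sokolov reduction of $sl(N+n)$ at level $k$ for the nilpotent element of type $(n,1^N)$. It contains $u(1)\oplus sl(N)$ currents, singlets of spins $2,\dots,n$, and two conjugate multiplets of spin $(n+1)/2$. With $K$ the $sl(N)$ level, put
$$\psi=k+N+n=K+N+1 .$$

A field is *null* if it lies in the radical of the invariant bilinear form. Null fields form the maximal proper graded ideal. An algebra has *type* $W(2,\dots,m)$ if all its fields are normally ordered polynomials in one current of each spin $2,\dots,m$ and their derivatives, and none of these currents can be omitted. We write $u_{(j)}v$ for the coefficient of $z_{12}^{-j-1}$ in $u(z_1)v(z_2)$.

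We use two known results.

**(I)** [5] There is a vertex algebra $\mathcal W(c,\lambda)$ freely generated by a stress tensor $L$ of central charge $c$, a primary $W^3$ with $W^3_{(5)}W^3=c/3$, and the currents $W^{j+1}=W^3_{(1)}W^j$. Its structure constants are polynomials in $c,\lambda$. The map $W^j\to(-1)^jW^j$ is an automorphism.

We parametrize it by
$$c=\prod_{i=1}^3\Big(\frac{\mu}{h_i}-1\Big),\qquad \frac1\lambda=\prod_{i=1}^3\Big(\frac{\mu}{h_i}-2\Big),\qquad h_1+h_2+h_3=0 . \tag{2.1}$$
These formulas are invariant under permutations of the $h_i$ and a common rescaling of $h_i,\mu$. Throughout we assume
$$h_1h_2h_3\ne0,\qquad \mu\notin\{0,2h_1,2h_2,2h_3\}. \tag{2.2}$$
Since $3\mu^3/h_1h_2h_3=4(c-1)-1/\lambda$, this covers every $(c,\lambda)$ outside the two curves $\lambda=0$ and $4\lambda(c-1)=1$.

**(II)** [8, Section 6] Let $A,B\ge0$ be integers with $(A+1)(B+1)\ge4$. At a generic point of the curve $\mu=Ah_2+Bh_3$, the algebra $\mathcal W(c,\lambda)$ has no null field of spin below $(A+1)(B+1)$. For generic $\psi$, the coset $W(sl(N+n),sl(n))/(u(1)\oplus sl(N))$ is the simple quotient of $\mathcal W(c,\lambda)$ at
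$$(h_1,h_2,h_3)=(1,-\psi,\psi-1),\qquad \mu=Nh_2+(N+n)h_3=n\psi-N-n . \tag{2.3}$$
This includes $N=0$, $n\ge3$, where the coset is the principal algebra $W_n$.

For any $\psi$ allowed by (2.2), let $\mathcal C_\psi(n,N)$ be the simple quotient of $\mathcal W(c,\lambda)$ at (2.3). Whenever the coset stress tensor and normalized spin-3 current are regular at $\psi$, it is the algebra that they generate modulo null fields.

For $n=3$ this is the algebra studied in [2], and $\mu=3K+2N$. Condition (2.2) then removes the levels $K=0,-N,-N-1,-2N/3$, which are also set aside in [2]. It removes two more, $3K+2N=2$ and $5K+4N=-2$, at which the spin-3 current of [2] is already null.

## 3. Contractions of $W(sl(N+n),sl(n))$ algebras

For a triple $\ell=(\ell_1,\ell_2,\ell_3)$ of nonnegative integers put $\omega(\ell)=(\ell_1+1)(\ell_2+1)(\ell_3+1)$. Define
$$d=\min\{\omega(\ell):\ \mu=\ell_1h_1+\ell_2h_2+\ell_3h_3\}, \tag{3.1}$$
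with $d=\infty$ if there is no such triple.

**Theorem 1.** *At every point satisfying (2.2), the simple quotient of $\mathcal W(c,\lambda)$ has type $W(2,\dots,d-1)$.*

For $d=2$ this means that only the identity survives. The theorem rests on the following formula.

**Theorem 2.** *On the curve $\mu=Ah_2+Bh_3$, with integers $A,B\ge0$, there is a null field of spin $m=(A+1)(B+1)$ that is regular and nonzero at every point satisfying (2.2). Up to a nowhere vanishing factor, the coefficient of the spin-$m$ current in this field is*
$$\prod_{\substack{0\le i\le A,\ 0\le j\le B\\ (i,j)\neq(0,0)}}(ih_2+jh_3). \tag{3.2}$$

Let us apply these results to $\mathcal C_\psi(n,N)$. The triple $(0,N,N+n)$ occurs in (3.1) at every level. A triple not congruent to it modulo $(1,1,1)$ occurs only at
$$\psi=\frac{N+n+\ell_1-\ell_3}{n+\ell_2-\ell_3}. \tag{3.3}$$
Hence **the algebra contracts precisely at the finitely many allowed levels (3.3) with $\omega(\ell)<(N+1)(N+n+1)$.** The smallest $\omega(\ell)$ giving a level is the first missing spin.

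Equivalently, for $\psi=p/q$ in lowest terms,
$$d=\min_{j\in\mathbb Z}\ \bar\omega\,(jp,\ N+jq,\ N+n), \tag{3.4}$$
where $\bar\omega$ means that the smallest entry is subtracted from all three before $\omega$ is applied.

For $n=3$ the spectrum begins as follows. A level that violates (2.2), or already appears in an earlier row, is to be omitted.

| Type | $\psi=K+N+1$ |
|---|---|
| trivial | $\frac{N+4}3,\ \frac{N+3}4,\ \frac{N+2}2$ |
| $W(2,3)$ | $\frac{N+6}3,\ \frac{N+3}6,\ \frac{N+2}3,\ \frac{N+3}2,\ \frac{N+4}4$ |
| $W(2,3,4)$ | $\frac{N+7}3,\ \frac{N+3}7,\ 1-N$ |
| $W(2,3,4,5)$ | $\frac{N+8}3,\ \frac{N+3}8,\ \frac{2-N}2,\ \frac{N+1}2,\ \frac{N+2}4,\ N+2,\ \frac{N+4}2,\ \frac{N+4}5,\ \frac{N+5}4$ |

The second row is the spectrum of [2]. Its last three entries, which have $c=-2$, come from the three permutations of $(0,1,1)$.

For $W(sl(4),sl(3))$ the full list is given below. Every other allowed level has $d=10$.

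| $d$ | 2 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $\psi$ | $\frac32,\frac53$ | $\frac23,\frac54,\frac73$ | $\frac47,\frac83$ | $\frac12,\frac34,\frac52,3$ | $\frac49,\frac{10}3$ | $\frac25,\frac35,\frac56,\frac74,\frac{11}3$ | $\frac4{11},\frac65,4$ |

We note three further consequences.

* Theorem 2 makes the localization in [8] explicit. The coefficient (3.2) vanishes at $\psi=j/(j-i)$ with $0\le i\le N$, $0\le j\le N+n$, $i\ne j$. For $n=3$, $N=1$ its zeros other than $0,1$ are $\psi=2,\frac32,\frac43$. This agrees with the factor $(2+k)(5+2k)(8+3k)$ in the spin-10 relation computed in [10].
* Taking $N=0$ gives the minimal generators of the simple principal algebra $W_n$, whether or not the level is admissible. For example, at $n=3m+1$ and $\psi=4/3$, formula (3.4) gives type $W(2,\dots,2m+1)$.
* If $m+1\geq5$ is prime, a quotient of type $W(2,\dots,m)$ in Theorem 1 must be a simple principal algebra $W_m$. Indeed, $\ell$ is then a permutation of $(0,0,m)$.

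## 4. Construction of the null fields

### 4.1 Free bosons

Rescale the parameters so that
$$h_2=-1/t,\qquad h_3=t,\qquad h_1=\kappa=1/t-t,\qquad \mu=r\kappa .$$
Then $c=(r-1)(1-r(r+1)\kappa^2)$ and $1/\lambda=(r-2)(4-r(r+2)\kappa^2)$. Let $X$ be the set of pairs $(r,t)$ allowed by (2.2).

Let $V$ be the tensor product of $\mathcal W(c,\lambda)$ with the algebra of a current $J$, where $J(z_1)J(z_2)\sim r/z_{12}^2$. Put
$$w^2=L,\qquad w^3=w=(2r\lambda)^{-1/2}W^3,\qquad w^{j+1}=w_{(1)}w^j\quad (j\ge3).$$
We use the symmetric bilinear form in which $J_m,L_m,w_m$ are adjoint to $J_{-m},L_{-m},w_{-m}$. Its radical consists of the null fields.

The ordered monomials in $J,w^j$ and their derivatives form a basis of $V$. By (I), the structure constants and the form are regular rational functions on $X$ in this basis. The automorphism in (I) ensures that no square roots occur. An identity between such functions that holds for all large integers $r$ therefore holds on $X$. We call this *continuation in $r$*.

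For a positive integer $r$, let $F_r$ be the vacuum Fock space of currents $a_1,\dots,a_r$, with modes $[a^i_m,a^j_l]=m\delta_{ij}\delta_{m+l,0}$. The coefficients of the Miura operator [11]
$$(\kappa\partial+a_1)\cdots(\kappa\partial+a_r) \tag{4.1}$$
have spins $1,\dots,r$. They freely generate an algebra $M_r\subset F_r$, the product of $u(1)$ with the universal $W_r$ algebra at shifted level $t^2$.

Put $J=\sum a_j$, $b_j=a_j-J/r$ and $\rho_j=\frac{r+1}2-j$. The spin-2 and spin-3 currents of $W_r$ are
$$\begin{aligned}
L&=\tfrac12\sum b_j^2+\kappa\sum\rho_jb_j',\\
w&=\tfrac13\sum b_j^3+\kappa\sum\rho_jb_jb_j'-\tfrac\kappa2\sum_{i,j}\operatorname{sgn}(j-i)\,b_ib_j'+\tfrac{\kappa^2}2\sum\rho_j^2b_j'' .
\end{aligned} \tag{4.2}$$
The normalization of $w$ is checked in the Appendix. For $r\ge3$ these fields define a homomorphism $V\to M_r$. This holds for generic $t$ by (II), and for all $(r,t)\in X$ by continuity of the OPEs.

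Define the *symbol* $\sigma(v)$ of $v\in F_r$ by substituting $a^j_{-1}\to y_j$ and $a^j_{-m}\to0$ for $m\ge2$. Wick's theorem gives
$$\sigma(u_{(-1)}v)=\sigma(u)\sigma(v),\qquad \sigma(v')=0,\qquad \sigma(u_{(1)}v)=\sum_j\partial_{y_j}\sigma(u)\,\partial_{y_j}\sigma(v).$$
Let $p_m=\sum y_j^m$ and $\tilde p_m=\sum(y_j-p_1/r)^m$. Then $\sigma(J)=p_1$, $\sigma(L)=\tilde p_2/2$ and $\sigma(w)=\tilde p_3/3$. On polynomials in the $\tilde p_m$, the operator $w_{(1)}$ acts as the derivation
$$\tilde p_m\mapsto m\big(\tilde p_{m+1}-\tilde p_2\,\tilde p_{m-1}/r\big). \tag{4.3}$$
These formulas are polynomial in the $p_m$ and $1/r$. They therefore define a map $\sigma$ from $V$ to symmetric functions at every point of $X$.

For $v$ of spin $m$, let $\varepsilon(v)$ be the coefficient of $p_m$ in $\sigma(v)$. In spin $m\ge2$, it vanishes on every ordered monomial except $w^m$. By (4.3) and continuation in $r$,
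$$\varepsilon(L)=\tfrac12,\qquad \varepsilon(w^m)=\frac{(m-1)!}{6}\quad(m\ge3),\qquad \varepsilon(w_{(1)}v)=m\,\varepsilon(v) \tag{4.4}$$
for $v\in\mathcal W(c,\lambda)$ of spin $m\ge2$. Thus $\varepsilon$ measures the coefficient of the highest current.

For integer $r\ge3$, the symbols of $J,w^2,\dots,w^r$ are algebraically independent polynomials in the $y_j$. Keeping the terms with the most oscillators, we see that the ordered monomials in these currents and their derivatives are linearly independent in $F_r$. Counting dimensions shows that $V\to M_r$ is onto, and bijective in spins $\le r$.

Let $\Delta_m(r,t)$ be the Gram determinant of the spin-$m$ subspace $V_m$.

**Lemma 1.** *For each fixed $t\ne0,\pm1$, the function $\Delta_m(r,t)$ is not identically zero in $r$.*

*Proof.* The $u(1)$ factor is nondegenerate, so the claim is invariant under permutations of the $h_i$. If $t^2$ is rational, the $h_i$ are proportional to real numbers, two of which have the same sign. We may therefore assume that $t^2\notin\mathbb Q$ or $t^2<0$. It suffices to show that $M_r$ is then simple for large integers $r$.

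For $t^2\notin\mathbb Q$ this is the known simplicity of principal $W$-algebras at irrational level [12].

For $t^2<0$, the parameter $\kappa$ is imaginary, and we use a positivity argument related to that of [13]. The antilinear automorphism $\theta:a_j\to-a_j$ sends $J,L,w$ to $-J,L,-w$, so it preserves $M_r$. For $v$ of spin $m$, consider $(-1)^m\langle(\theta v)(1)\,v(0)\rangle$. By Wick's theorem, this is the Hermitian norm on polynomials induced by
$$(\partial^ka_i,\partial^la_j)=\delta_{ij}(k+l+1)!=\delta_{ij}\int_0^\infty x^{k+l+1}e^{-x}dx .$$
This form is positive definite. So a nonzero $v\in M_r$ has a nonzero two-point function with $\theta v\in M_r$, and is not null. ∎

### 4.2 An exchange identity

Let $D$ measure the total spin, and let a subscript $0$ denote the spin-preserving mode. On $V$ define the self-adjoint operator
$$H=\frac12\Big(w+\frac2rJL+\frac{J^3}{3r^2}\Big)_0+\frac{\kappa r}2D-\frac\kappa2\sum_{m>0}mJ_{-m}J_m . \tag{4.5}$$
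In $F_r$ it becomes the coupled Calogero–Sutherland Hamiltonian known from [14] (see the Appendix):
$$H=\sum_j\big(H^{(j)}+\kappa(j-1)D_j\big)-\kappa\sum_{i<j}\sum_{m>0}m\,a^j_{-m}a^i_m , \tag{4.6}$$
where $D_j=\sum_{m>0}a^j_{-m}a^j_m$ and
$$H^{(j)}=\frac12\sum_{m,l>0}\big(a^j_{-m}a^j_{-l}a^j_{m+l}+a^j_{-m-l}a^j_ma^j_l\big)-\frac\kappa2\sum_{m>0}(m-1)a^j_{-m}a^j_m .$$
Formula (4.6) also defines $H$ on $M_1=F_1$, where it is self-adjoint for the Fock form.

Put $e_0=J_{-1}$ and $e_{k+1}=[H,e_k]$. The adjoints are $f_0=J_1$ and $f_{k+1}=[f_k,H]$. These are the usual affine Yangian generators [14, 15], although we do not need their relations. For a polynomial $g(x_1,\dots,x_m)$, define the vector $E_r[g]$ linearly by
$$E_r[x_1^{k_1}\cdots x_m^{k_m}]=e_{k_m}\cdots e_{k_1}|0\rangle .$$
We also write $\Pi_u=\prod_{i=1}^m(u-x_i)$.

For integers $r>s$, let $\pi:F_r\to F_s$ set $a^j_{-m}=0$ for $j>s$. Every term of (4.6) that involves an index above $s$ contains a creation operator with such an index. Hence
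$$\pi H=H\pi,\qquad \pi E_r[g]=E_s[g]. \tag{4.7}$$

**Lemma 2.** *Let $r>s$ be integers, with $r\ge3$ and $(r,t)\in X$. Suppose that $s=1$, or that $s\ge3$ and $(s,t)\in X$. For $v\in M_r$ of spin $m$,*
$$\big\langle E_r[g\,\Pi_{s\kappa}],\,v\big\rangle=\big\langle E_s[g\,\Pi_{r\kappa}],\,\pi v\big\rangle . \tag{4.8}$$

*Proof.* Computing $f_1=[J_1,H]$ from (4.6), we find on $F_r$
$$s\kappa f_0-f_1=\sum_{j=1}^r\Big(\kappa(r+s+1-2j)\,a^j_1-\sum_{l>0}a^j_{-l}a^j_{l+1}\Big).$$
The terms with $j\le s$ form the operator $r\kappa f_0-f_1$ of $F_s$. The quadratic terms with $j>s$ are killed by $\pi$.

Splitting the product (4.1) gives $M_r\subset M_s\otimes M_{r-s}$. The only spin-1 field of $M_{r-s}$ is $\sum_{j>s}a_j$, so $\pi a^j_1v$ is the same for all $j>s$. Since $\sum_{j>s}(r+s+1-2j)=0$, the remaining linear terms cancel. This proves the case $k=0$ of
$$\pi\,(s\kappa f_k-f_{k+1})=(r\kappa f_k-f_{k+1})\,\pi\qquad\text{on }M_r .$$
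Commuting with $H$, which preserves $M_r$, gives all $k$. Applying this relation $m$ times proves (4.8). ∎

### 4.3 No null fields below spin $d$

The next statement is the one predicted by the plane-partition description of the vacuum module [15, 16]. We include a proof because we need it at rational ratios of the $h_i$ as well.

**Lemma 3.** *If $\Delta_m$ vanishes at a point of $X$, then $\mu=\sum\ell_ih_i$ there for some $\ell$ with $\omega(\ell)\le m$.*

*Proof.* Fix an integer $s\ge\max(m,3)$. We first show that the vectors $E_s[g]$ span the spin-$m$ part of $M_s$ for generic $t$.

At $\kappa=0$, fermionize the $s$ bosons. Then $H$ and $e_k$ are induced by the one-particle operators $|x\rangle\to\frac12x^2|x\rangle$ and $|x\rangle\to(x+\frac12)^k|x+1\rangle$. Repeated commutators with $e_0$ give all operators $|x\rangle\to Q(x)|x+l\rangle$ with $l\ge1$ and $Q$ polynomial. These are the creation modes of $W_{1+\infty}$ at central charge $s$. By [17], they generate from the vacuum an algebra freely generated in spins $1,\dots,s$. So at $\kappa=0$ the $E_s[g]$ span a space of dimension $\dim V_m$. The dimension cannot be smaller for generic $\kappa$.

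Now fix a generic $t$, so that $M_s$ is also simple, and put $\Gamma=\mathbb Zh_2+\mathbb Zh_3$. By (4.7), (4.8) and continuation in $r$,
$$\big\langle E_r[g\,\Pi_{s\kappa}],E_r[g']\big\rangle=\big\langle E_s[g\,\Pi_{r\kappa}],E_s[g']\big\rangle \tag{4.9}$$
for all $(r,t)\in X$.

The last term of (4.6) strictly raises $\sum_j jD_j$, and the eigenvalues of $H^{(j)}$ lie in $\Gamma$ (see Section 4.4). Thus all eigenvalues of $H$ on $F_s$ lie in $\Gamma$. Consequently some nonzero polynomial $Q$ with roots in $\Gamma$ annihilates $\operatorname{ad}H$ on maps between subspaces of spin $\le m$. The map $E_s$ then vanishes on the ideal generated by $Q(x_1),\dots,Q(x_m)$.

If $r\kappa\notin\Gamma$, then $\Pi_{r\kappa}$ is invertible modulo this ideal. The right side of (4.9), as a bilinear form in $g,g'$, then has rank $\dim V_m$. Hence $\Delta_m(r,t)\ne0$.

Finally, let $Z$ be an irreducible component of $\{\Delta_m=0\}\subset X$. By Lemma 1, it is a curve on which $t$ is not constant. We have just shown that $\mu\in\Gamma$ at its generic points. Since $\Gamma$ is countable, $Z$ is one of the curves $\mu=\sum\ell_ih_i$, and we may take $\min\ell_i=0$.

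If $\omega(\ell)\ge4$, then (II) gives $\omega(\ell)\le m$. The values $\omega(\ell)=1,3$ are excluded by (2.2). If $\omega(\ell)=2$, the bound holds because $V$ has no null fields of spin below 2. ∎

### 4.4 The coefficient of the highest current

We need some standard properties of Jack polynomials [18]. Give the box in row $i\ge0$ and column $j\ge0$ of a Young diagram $Y$ the content $h(\square)=ih_2+jh_3$. For $|Y|=m$, let $P_Y\in F_1$ be $t^{-m}$ times the integral Jack polynomial with parameter $t^2$, with its $l$-th power sum replaced by $t\,a_{-l}$. Then:

* $P_Y=a_{-1}^m+\cdots$, and its coefficients are Laurent polynomials in $t$.
* For generic $t$, the $P_Y$ form an orthogonal eigenbasis of $H$, with eigenvalues $\sum_{\square\in Y}h(\square)$.
* $a_{-1}P_Y$ is a linear combination of the $P_{Y+\square}$.

It follows that $e_k$ acts like $a_{-1}$, with an extra factor $h(\square)^k$ for the added box. Hence, for symmetric $g$,
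$$E_1[g]=\sum_{|Y|=m}g(Y)\,\frac{m!\,P_Y}{\langle P_Y,P_Y\rangle}, \tag{4.10}$$
where $g(Y)$ is the value of $g$ on the contents of $Y$.

*Proof of Theorem 2.* Let $Y$ be the rectangle with $A+1$ rows and $B+1$ columns, so that $|Y|=m$. Over $\mathbb C(t)$, different diagrams have different sets of contents. By (4.10) there is a symmetric $g_Y$, with coefficients in $\mathbb C(t)$, such that $E_1[g_Y]=P_Y$. Define
$$\chi=E_r[g_Y\Pi_\kappa]\in V_m .$$
For large integers $r$, Lemma 2 with $s=1$ and formula (4.10) give
$$\langle\chi,v\rangle=\prod_{\square\in Y}\big(r\kappa-h(\square)\big)\ \langle P_Y,\pi v\rangle . \tag{4.11}$$

*Step 1: continuation.* Let $v$ be an ordered monomial. By (4.2) and Wick's theorem, $\pi v$ is given by finitely many sums over boson indices, with the uncontracted indices set equal to 1. Split each sum according to the relative order of its indices. The summands are then polynomials in the indices, in $\kappa$ and in $r^{\pm1}$. Summing a polynomial over $1<j_1<\dots<j_l\le r$ gives a polynomial in $r$. So $\langle P_Y,\pi v\rangle$ is a Laurent polynomial in $r,t$. Thus (4.11) continues in $r$, and its right side is regular on $X$.

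*Step 2: regularity.* The only possible poles of $\chi$ on $X$ come from $g_Y$, and lie on lines $t=t_0$. Suppose there is one. Its leading coefficient is a nonzero rational function of $r$ with values in $V_m$. By (4.11), it is orthogonal to all of $V_m$. This contradicts Lemma 1, so $\chi$ is regular on $X$.

*Step 3: the symbol.* The polynomial $g_Y\Pi_\kappa$ does not depend on $r$. By (4.7), the symbols of $\chi$ for different integers $r$ are restrictions of a single symmetric function $S$. Hence $\sigma(\chi)=S$ on all of $X$.

On symbols, $J_1$ acts as $\sum\partial_{y_j}$. Putting $v=J_{-1}^m|0\rangle/m!$ in (4.11) therefore gives
$$S(\underbrace{1,\dots,1}_r)=\prod_{\square\in Y}\big(r\kappa-h(\square)\big).$$
A product of $l$ power sums takes the value $r^l$ at this point. Comparing coefficients of $r^m$ shows that $S$ contains $\kappa^mp_1^m$, so $\chi$ vanishes nowhere. Comparing coefficients of $r$ gives
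$$\varepsilon(\chi)=\kappa\prod_{\square\in Y,\ \square\ne(0,0)}\big(-h(\square)\big). \tag{4.12}$$

*Step 4: restriction to the curve.* On $r\kappa=Ah_2+Bh_3$, the factor of the corner box in (4.11) vanishes, so $\chi$ is null. The null fields of $V$ form the tensor product of the $u(1)$ algebra with the null ideal of $\mathcal W(c,\lambda)$. At a generic point of the curve, this ideal has no fields below spin $m$, by Lemma 3. So $\chi\in\mathcal W(c,\lambda)$ there, and on the whole curve by continuity. Equations (4.4) and (4.12) now give (3.2). ∎

*Proof of Theorem 1.* By Lemma 3 there are no null fields below spin $d$. Since $\mathcal W(c,\lambda)$ is freely generated, each spin $2,\dots,d-1$ needs its own current. This settles the case $d=\infty$.

Let $d$ be finite. A triple that attains (3.1) has a zero entry, since otherwise we could subtract $(1,1,1)$. After permuting the $h_i$, it is $(0,A,B)$.

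Suppose that a factor $ih_2+jh_3$ of (3.2) vanished. Then $(0,A-i,B-j)$ would also occur in (3.1), with a smaller $\omega$, which is impossible. So the null field of Theorem 2 has $\varepsilon(\chi)\ne0$.

By (4.4), each null field $(w_{(1)})^l\chi$, $l\ge0$, then contains $w^{d+l}$ with a nonzero coefficient. In the simple quotient, these relations express all currents of spin $\ge d$ through those of lower spin. ∎

## 5. Discussion and outlook

We have found the currents that survive in $\mathcal C_\psi(n,N)$ at every allowed level. The five series of [2] are the case $n=3$, $d=4$ of (3.3). Since Theorem 1 concerns $\mathcal W(c,\lambda)$ itself, it applies equally to the cosets of hook-type $W$-superalgebras identified in [8].

The product (3.2) has a classical counterpart. In the work of Sergeev and Veselov [19], a rectangular Jack polynomial gives the first relation among deformed power sums, and the same linear factors mark the special parameters. Step 2 above shows that the quantum null field acquires no further singularities.

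Two limits of the result should be kept in mind. First, we have not treated the curves $\lambda=0$ and $4\lambda(c-1)=1$. The second corresponds to the linear algebra $W_{1+\infty}$, for which see [17, 20]. Second, like [2], we have studied the algebra generated by the spin-2 and spin-3 currents. At a special level the full commutant of $u(1)\oplus sl(N)$ may be larger. Deciding when this happens, and finding the analogue of (3.2) for the orthosymplectic cosets, are natural next problems.

## Appendix

**Normalization of $w$.** Replace $a_j$ by $b_j$ in (4.1). The spin-2 coefficient is $-L$, and the spin-3 coefficient is
$$U_3=\tfrac13\sum b_j^3-\kappa\sum_{i<j}b_ib_j'-\kappa\sum(j-1)b_jb_j'+\tfrac{\kappa^2}2\sum(j-1)(j-2)b_j'' .$$
Using $\sum b_j=0$, the primary combination $U_3+\frac\kappa2(r-2)L'$ takes the form (4.2).

The four terms of $w$ have vanishing mutual two-point functions. With the propagator $(\delta_{ij}-1/r)/z_{12}^2$, their contributions to $w_{(5)}w$ are $(r-1)(r-2)$ times
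$$\frac2{3r},\qquad-\frac{5(r+1)\kappa^2}6,\qquad-\frac{\kappa^2}6,\qquad\frac{r(r+1)(r+2)\kappa^4}6,$$
respectively. The total is $c/(6r\lambda)$, as required.

**The operator $H$.** Let $\Omega$ be the expression for $w$ in (4.2) with $b_j$ replaced by $a_j$. Substituting $a_j=b_j+J/r$ and using $\sum_i\operatorname{sgn}(j-i)=-2\rho_j$, we obtain
$$\Omega=w+\frac2rJL+\frac{J^3}{3r^2}+\text{const}\cdot J'' .$$
Since $a^j_0=0$, we have $(a_j'')_0=0$ and $(a_ja_j')_0=-2D_j$. Therefore
$$\tfrac12\Omega_0=\sum_j\Big(\tfrac16(a_j^3)_0-\kappa\rho_jD_j\Big)+\frac\kappa2\sum_{i<j}\sum_{m>0}m\big(a^i_{-m}a^j_m-a^j_{-m}a^i_m\big).$$
Adding the last two terms of (4.5) gives (4.6).

## References

1. A. B. Zamolodchikov, Theor. Math. Phys. 65 (1985) 1205.
2. S. Bellucci, S. Krivonos, A. Sorin, *The $W(sl(N+3),sl(3))$ algebras and their contractions to $W_3$*, hep-th/9609038.
3. R. Blumenhagen, W. Eholzer, A. Honecker, K. Hornfeck, R. Hübel, *Coset realization of unifying W-algebras*, hep-th/9406203.
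4. M. R. Gaberdiel, R. Gopakumar, *Triality in minimal model holography*, arXiv:1205.2472.
5. A. R. Linshaw, *Universal two-parameter $\mathcal W_\infty$-algebra and vertex algebras of type $\mathcal W(2,3,\dots,N)$*, arXiv:1710.02275.
6. D. Gaiotto, M. Rapčák, *Vertex algebras at the corner*, arXiv:1703.00982.
7. T. Procházka, M. Rapčák, arXiv:1711.06888 and arXiv:1808.08837.
8. T. Creutzig, A. R. Linshaw, *Trialities of $\mathcal W$-algebras*, arXiv:2005.10234.
9. D. Adamović, P. Möseneder Frajria, P. Papi, arXiv:2203.08497 and arXiv:2612.03991.
10. T. Creutzig, A. R. Linshaw, *Cosets of the $\mathcal W^k(\mathfrak{sl}_4,f_{\rm subreg})$-algebra*, arXiv:1711.11109.
11. V. A. Fateev, S. L. Lukyanov, Int. J. Mod. Phys. A3 (1988) 507.
12. T. Arakawa, E. Frenkel, *Quantum Langlands duality of representations of $\mathcal W$-algebras*, arXiv:1807.01536.
13. S. Carpi, Y. Tanimoto, M. Weiner, *Unitary representations of the $\mathcal W_3$-algebra with $c\ge2$*, arXiv:1910.08334.
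14. B. Estienne, V. Pasquier, R. Santachiara, D. Serban, arXiv:1110.1101; O. Schiffmann, E. Vasserot, arXiv:1202.2756; D. Maulik, A. Okounkov, arXiv:1211.1287.
15. T. Procházka, arXiv:1411.7697 and arXiv:1512.07178.
16. B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Quantum toroidal $\mathfrak{gl}_1$ algebra: plane partitions*, arXiv:1110.5310.
17. E. Frenkel, V. Kac, A. Radul, W. Wang, *$W_{1+\infty}$ and $W(gl_N)$ with central charge $N$*, hep-th/9405121.
18. R. P. Stanley, Adv. Math. 77 (1989) 76; F. Knop, S. Sahi, Invent. Math. 128 (1997) 9.
19. A. N. Sergeev, A. P. Veselov, Adv. Math. 192 (2005) 341.
20. A. R. Linshaw, *Invariant theory and the $\mathcal W_{1+\infty}$ algebra with negative integral central charge*, arXiv:0811.4067.
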